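\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\Nev}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\w}{\mathfrak w}
\newcommand{\rd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rbv}{rbv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{flushleft}
{\Large\textbf{Direct and Inverse Spectral Theorems for Canonical Systems
with Two Singular Endpoints via a Darboux Transformation}}
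\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Langer and Woracek used Pontryagin spaces to show that a class of canonical
systems $y'=zJHy$ with two limit point endpoints corresponds to the measures of
power growth on the real line. We give a short proof which stays in Hilbert
space. An explicit Darboux transformation $H\mapsto S^THS$ multiplies the
spectral measure by $1+t^2$, and their Hamiltonians of index $N$ are obtained by
applying it $N$ times to Hamiltonians with a regular left endpoint.
For the direct problem this yields (1) regularized boundary values, (2) the
singular Weyl coefficient and the spectral measure, and (3) the Fourier
transform. For the inverse problem it yields (4) existence, (5) global
uniqueness and (6) local uniqueness. The only inverse spectral result that we
assume is de~Branges' classical theorem.

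\medskip\noindent
\textbf{AMS MSC 2020:} 34A55, 34B20, 34L40\\
\textbf{Keywords:} canonical system, Darboux transformation, singular Weyl
coefficient, inverse spectral theorem}

\section{Introduction}

Let $H=(h_{ij})$ be a \emph{Hamiltonian} on an interval $(a,b)$: a locally
integrable function, non-zero almost everywhere, whose values are real positive
semi-definite $2\times2$ matrices. We study the \emph{canonical system}
\begin{equation}\label{sys}
 y'(x)=zJH(x)y(x),\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
An endpoint is in the \emph{limit circle case} if $\tr H$ is integrable near it,
and in the \emph{limit point case} otherwise. We call $H$ \emph{regular} if it
is limit circle at $a$ and limit point at $b$.

\bigskip\noindent\textbf{Limit circle case.}\\[1ex]
By de~Branges' theorem \cite{dB}, regular Hamiltonians correspond to Nevanlinna
functions. Their spectral measures are the positive measures with
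$\int(1+t^2)^{-1}\rd\mu(t)<\infty$.

\bigskip\noindent\textbf{Limit point case.}\\[1ex]
Langer and Woracek \cite[Part~I]{LW} extended this correspondence to all measures
of power growth. On the side of Hamiltonians they found a class $\HH$, graded by
an index $\Delta(H)$, for which both endpoints are limit point. Their proof, the
only one known to us, regards $a$ as an inner singularity of an indefinite
canonical system. It depends on the operator models and the indefinite inverse
theorem of \cite{KW}, and on the analysis of the singularity in \cite{LW13}.

\bigskip\noindent\textbf{The main results.}\\[1ex]
We give new proofs of all six main results of \cite{LW}, for the whole class
$\HH$. The direct results are:
\begin{enumerate}[(1)]
\item existence of regularized boundary values at $a$ (Theorem~\ref{T:rbv});
\item construction of a singular Weyl coefficient and of a measure $\mu_H$ whose
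 growth is given by $\Delta(H)$ (Theorems~\ref{T:weyl} and \ref{T:measure});
\item a Fourier transform onto $L^2(\mu_H)$ and its inverse
 (Theorem~\ref{T:fourier}).
\end{enumerate}
The inverse results are:
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item existence (Theorem~\ref{T:exist});
\item global uniqueness (Theorem~\ref{T:global});
\item local uniqueness (Theorem~\ref{T:local}).
\end{enumerate}
In two degenerate situations the statements in \cite{LW} need a correction; see
Remarks~\ref{R:exc} and \ref{R:poly}. The proof also shows that one of the three
conditions defining $\HH$ follows from the other two. We do not repeat the
applications in \cite[Part~II]{LW}.

\bigskip\noindent\textbf{Methods employed.}\\[1ex]
Let $v$ be the solution at $z=i$ that is square-integrable at $a$, and let $S(x)$
be the real matrix with $Sv=-iv$. Up to an adjustment at $b$, we set
$\D H=S^THS$. The central fact, Theorem~\ref{T:structure}, is that $H\in\HH$ has
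index $N$ if and only if $H=\D^NH_0$ with a regular $H_0$. Then
\[
 q_H=(1+z^2)^Nq_{H_0}+\text{a real polynomial},\qquad
 \mu_H=(1+t^2)^N\mu_{H_0}.
\]
For instance, $\D$ takes the identity matrix on $(0,\infty)$, with measure
$\rd t/\pi$, to $\diag(\coth^2x,\tanh^2x)$, with measure $(1+t^2)\,\rd t/\pi$.

Removing a singularity by Darboux transformations is an old idea; Krein
\cite{Kr} used it for Bessel operators. The work closest to ours is that of
Kostenko, Sakhnovich and Teschl \cite{KST1}, who treat singular Weyl functions of
perturbed Bessel operators by repeated commutation. Identity \eqref{energy} and
Lemma~\ref{L:D}\,(ii) are analogues of arguments for double commutation in
\cite{GT,KST1}. Transformations of canonical systems were studied by Winkler
\cite{W2} and, in Darboux form, by Sakhnovich \cite{Sa1,Sa2}, and we claim no
novelty for the algebra in Lemma~\ref{L:alg}. Our contribution is to show that
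this transformation generates $\HH$, counts the index and produces the
regularized boundary values.

The Fourier transform is obtained by the resolvent argument of \cite{GZ,KST2}.
Local uniqueness theorems originate with Simon \cite{Si}. Bennewitz \cite{Be}
proved Simon's theorem with the Phragm\'en--Lindel\"of principle, and regular
canonical systems were treated in \cite{LW11}. We use the same principle, but
deduce local from global uniqueness by passing to the mean of the two Weyl
coefficients. No result of \cite{KW,LW11,LW13,LW} is used.

\bigskip\noindent\textbf{Organization of the manuscript.}\\[1ex]
Section~\ref{S:classes} contains the definitions and Section~\ref{S:prelim} the
classical facts that we need. The transformation $\D$ is studied in
Section~\ref{S:D}. The direct theorems follow in Sections~\ref{S:measure} and
\ref{S:fourier}, and the inverse theorems in Section~\ref{S:inverse}.

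\section{The classes $\HH$ and $\MM$}\label{S:classes}

Let $e_1,e_2$ be the standard basis of $\C^2$ and put $|f|_H^2:=f^*Hf$. A function
$f$ is \emph{$L^2$ at an endpoint} if $|f|_H^2$ is integrable near it. We write
$H_1\sim H_2$ if $H_2=(H_1\circ\gamma)\gamma'$ for an increasing bijection $\gamma$
which, together with its inverse, is locally absolutely continuous. All
constructions below respect such \emph{reparameterizations}, and we use them freely.

An interval is \emph{indivisible} if $H=h(x)\xi\xi^T$ on it with a constant unit
vector $\xi\in\R^2$. It has \emph{type $0$} if $\xi=\pm e_1$. We say that $H$
\emph{starts indivisibly} if some interval $(a,c)$ is indivisible.

\begin{definition}[\cite{LW}]\label{D:H}
Let $H$ be limit point at both endpoints, and let $(a,b)$ be neither indivisible
nor made up of two indivisible intervals. Fix $x_0\in(a,b)$ and put $X_0:=e_1$,
$X_k(x):=\int_{x_0}^xJHX_{k-1}$. Then $H\in\HH$ if the following conditions hold.
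\begin{itemize}
\item[(I)] $m(x):=\int_a^xh_{22}<\infty$.
\item[(HS)] $\int_a^{x_0}m\,h_{11}<\infty$.
\item[($\Delta$)] For some $N$, a non-trivial linear combination of
 $X_0,\dots,X_N$ is $L^2$ at $a$.
\end{itemize}
The least such $N$ is denoted by $\Delta(H)$.
\end{definition}

By (I) we have $\Delta(H)\ge1$. For the least $N$ the combination in ($\Delta$)
is not the zero function, as differentiation shows, so this agrees with the
formulation in \cite{LW}. Independence of $x_0$ will follow from
Theorem~\ref{T:structure}. We put
\[
 a_+:=\inf\{x:m(x)>0\},\qquad \rho_H(x):=\int_a^x\sqrt{\det H}.
\]
We call $H\in\HH$ \emph{exceptional} if it starts indivisibly. The initial
interval then has type $0$ by (I), so this means $a_+>a$. In this case the first
component of $X_1$ is constant near $a$, and hence $\Delta(H)=1$.

\begin{definition}[\cite{LW}]
A positive Borel measure $\mu$ on $\R$ is in $\MM$ if
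$\int(1+t^2)^{-N-1}\rd\mu<\infty$ for some integer $N\ge0$. The least such $N$ is
denoted by $\Delta(\mu)$.
\end{definition}

\section{Preliminaries from classical theory}\label{S:prelim}

\subsection{Nevanlinna functions}

The class $\Nev_0$ consists of the functions
\begin{equation}\label{herglotz}
 q(z)=\alpha+\beta z+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\rd\mu(t),
 \qquad \alpha\in\R,\ \beta\ge0,\ \Delta(\mu)=0.
\end{equation}
These are the analytic functions on $\C\setminus\R$ with
$q(\bar z)=\overline{q(z)}$ and $\Im q\ge0$ on the upper half-plane $\C^+$. They
satisfy $|q(z)|\le C(1+|z|^2)/|\Im z|$, and $q(z)/z\to\beta$ as $z\to\infty$
non-tangentially.

We say that an analytic function $q$ on $\C\setminus\R$ with
$q(\bar z)=\overline{q(z)}$ \emph{has the measure $\mu$} if
$q(z)-\int_U(t-z)^{-1}\rd\mu(t)$ continues analytically across $U$ for every
bounded open interval $U$. The measure is then given by Stieltjes inversion:
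\begin{equation}\label{stieltjes}
 \mu([s_1,s_2])=\frac1\pi\lim_{\varepsilon\searrow0}\lim_{\delta\searrow0}
 \int_{s_1-\varepsilon}^{s_2+\varepsilon}\Im q(t+i\delta)\,\rd t.
\end{equation}
If $E,F$ are real entire functions and $F\ge0$ on $\R$, then $Fq+E$ has the
measure $F\mu$, because $(F(z)-F(t))/(t-z)$ is entire.

\begin{lemma}\label{L:PL}
Let $f$ and $g$ have the same measure, and let $|f|+|g|\le Ce^{C|z|}/|\Im z|$. If
$f-g=O(|z|^k)$ along two distinct lines through $0$, then $f-g$ is a real
polynomial of degree at most $k$.
\end{lemma}

\begin{proof}
The difference is real entire. Averaging the subharmonic function $\log|f-g|$
over discs of radius $1$ shows that it has finite exponential type. Apply the
Phragm\'en--Lindel\"of principle in the four angles between the lines, and then
Liouville's theorem.
\end{proof}

A symmetric meromorphic function $q$ on $\C\setminus\R$ is in $\Nev_\kappa$ if the
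kernel $(q(z)-\overline{q(w)})/(z-\bar w)$ has $\kappa$ negative squares. For
$\kappa\ge1$ it is in $\Nev_\kappa^{(\infty)}$ if, in addition, $q(z)/z^{2\kappa-1}$
tends non-tangentially to a negative number or to $\infty$. We put
$\Nev_0^{(\infty)}:=\Nev_0$. To phrase our results in this notation, and for
nothing else, we use the factorization from \cite{DLLS}:
\begin{itemize}
\item[(F)] Every $q\in\Nev_\kappa$ equals $r(z)\overline{r(\bar z)}q_1(z)$ with
 $q_1\in\Nev_0$ and $r$ rational of degree $\kappa$. If
 $q\in\Nev_\kappa^{(\infty)}$, then $r$ is a polynomial.
\end{itemize}

\subsection{Canonical systems}

For $y\in\C^2$ put $\omega(y):=\Im(\bar y_1y_2)=\frac i2y^*Jy$. This is the
determinant of $(\Re y,\Im y)$. If $u$ and $y$ solve \eqref{sys} at $w$ and $z$
respectively, then
\begin{equation}\label{green}
 (u^TJy)'=(w-z)u^THy,\qquad \omega(y)'=\Im z\,|y|_H^2.
\end{equation}
The space $L^2(H)$ consists of those $f$ with $\int|f|_H^2<\infty$ for which
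$\xi^Tf$ is constant on each indivisible interval, modulo those with $Hf=0$ a.e.
We write $T(H)f=g$ if $f,g\in L^2(H)$ and $f'=JHg$ for a locally absolutely
continuous representative of $f$. The following facts are standard; see
\cite{dB,HSW,Re,Ro,W1}.
\begin{itemize}
\item[(W)] \emph{Weyl's alternative.} The solutions that are $L^2$ at a limit
 point endpoint form a space of dimension at most one. For non-real $z$ the
 dimension is one, and $\omega(y)$ tends to $0$ at that endpoint for these
 solutions. If both endpoints are limit point, $T(H)$ is a self-adjoint operator.
\item[(B1)] \emph{De Branges' theorem.} For regular $H$ let $\theta,\varphi$ be
 the solutions with values $e_1,e_2$ at $a$. Define $q_H$ by requiring
 $\theta-q_H\varphi$ to be $L^2$ at $b$, with $q_H=\infty$ if $\varphi$ is. Then
 $H\mapsto q_H$ is a bijection from regular Hamiltonians modulo $\sim$ onto
 $\Nev_0\cup\{\infty\}$.
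\item[(B2)] A regular $H$ starts with an indivisible interval of type $0$ if and
 only if $q_H=\infty$ or $\beta>0$ in \eqref{herglotz}. If it does not, then it
 starts indivisibly if and only if the measure $\mu_H$ of $q_H$ is finite.
\item[(B3)] \emph{The Krein--de Branges formula.} For regular $H$, the functions
 $\theta(x,\cdot)$ and $\varphi(x,\cdot)$ have exponential type $\rho_H(x)$.
\end{itemize}
We shall use two simple observations. If a non-trivial solution has $|y|_H=0$ on
an interval, then it is constant there and the interval is indivisible.
Conversely, on an indivisible interval adjacent to a limit point endpoint, the
solution that is $L^2$ at this endpoint is a constant vector in $\ker H$, so
$\omega(y)=0$ there.

\section{Reduction to the limit circle case}\label{S:D}

\subsection{The transformation}

Let $H$ be any Hamiltonian and let $v$ be a solution at $z=i$ such that
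$\omega(v)$ has no zeros. Then $v(x),\bar v(x)$ is a basis of $\C^2$, so there is
a unique real matrix $S(x)$ with $Sv=-iv$. It is locally absolutely continuous. Put
\[
 \wt H:=S^THS,\qquad \wt v:=\frac{\bar v}{\omega(v)},\qquad G:=-JS.
\]
As $S$ has eigenvalues $\pm i$, we have $S^2=-I$, $\det S=1$ and $S^TJ=-JS$. Hence
$\det\wt H=\det H$, the matrix $G$ is symmetric, and
\begin{gather}
 (I-wS)^TJ(I-zS)=(1+wz)J-(w-z)G,\label{Jform}\\
 f^*Gf=\frac{|v^TJf|^2+|\bar v^TJf|^2}{2\omega(v)},\qquad f\in\C^2.\label{Gform}
\end{gather}
Both sides of \eqref{Gform} equal $2\omega(v)(|c_1|^2+|c_2|^2)$ for
$f=c_1v+c_2\bar v$. Thus $G>0$ when $\omega(v)>0$.

\begin{lemma}\label{L:alg}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item If $y$ solves \eqref{sys} for $H$, then $(I-zS)y$ solves it for $\wt H$.
 This also holds for formal power series in $z$.
\item The function $\wt v$ is a solution for $\wt H$ at $z=i$, and
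 $\omega(\wt v)=-1/\omega(v)$. Applied to $(\wt H,\wt v)$, the construction gives
 the matrix $-S$ and the pair $(H,-v)$.
\item If $f'=JHg$, then
 \begin{equation}\label{energy}
  |f-Sg|_{\wt H}^2=|f|_H^2+|g|_H^2-(f^*Gf)'.
 \end{equation}
\item $H$ and $\wt H$ have the same indivisible intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A:=JH$, so that $J\wt H=-SAS$. Differentiating $Sv=-iv$ gives
$S'v=(A-iSA)v=(A+SAS)v$. Since the matrices $S'$ and $A+SAS$ are real,
\[
 S'=A+SAS=J(H-\wt H),\qquad G'=H-\wt H.
\]

(i) We have $((I-zS)y)'=-z(SAS+zSA)y=zJ\wt H(I-zS)y$.

(ii) Take a solution $y$ at $i$ with constant Wronskian $v^TJy=i$. Then
$y=cv+\frac12\wt v$ with a scalar function $c$, so $(I-iS)y=\wt v$ and (i) applies.
The rest follows from $\omega(\bar v)=-\omega(v)$, $S\bar v=i\bar v$ and $S^2=-I$.

(iii) The left-hand side is $|Sf+g|_H^2=|f|_{\wt H}^2+|g|_H^2+2\Re(g^*HSf)$, and
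$(f^*Gf)'=|f|_H^2-|f|_{\wt H}^2-2\Re(g^*HSf)$.

(iv) Let $H\eta=0$ on an interval, with a constant real $\eta\ne0$, and put
$u:=S\eta$. Then $\wt Hu=0$ and $u^TJu'=u^T\wt H\eta=0$. So $u$ has constant
direction and the interval is indivisible for $\wt H$. The converse follows
from (ii).
\end{proof}

Now let $H$ be limit point at $b$. Its \emph{left solution} is the non-trivial
solution $v$ at $z=i$ that is $L^2$ at $a$ and, if $H$ is regular, satisfies
$v_1(a)=0$. It is unique up to a scalar factor, which does not affect $S$, and
$\omega(v(x))=\int_a^x|v|_H^2$.

We call $H$ \emph{transformable} if $\omega(v)>0$ on $(a,b)$. This holds whenever
$H$ does not start indivisibly. For regular $H$ it fails exactly when $H$ starts
with an indivisible interval of type $0$. If $H$ is transformable, then (W) shows
that $v$ is not $L^2$ at $b$. Thus $\omega(v)$ increases from $0$ to $\infty$, and
$\omega(\wt v)$ increases from $-\infty$ to $0$.

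\begin{definition}
Let $H$ be transformable and form $\wt H$ with the left solution. If $\wt H$ is
limit point at $b$, put $\D H:=\wt H$. Otherwise $\wt v(b)\ne0$ exists, and it is a
multiple of a real vector because $\omega(\wt v(b))=0$. In this case $\D H$ is
$\wt H$ followed by an indivisible interval on which the kernel is $\C\wt v(b)$ and
whose right endpoint is limit point.
\end{definition}

Solutions for $\wt H$ are tacitly continued to the added interval. We say that $H$
has property $(\Delta_n)$ if \eqref{sys} has a formal solution
$y=\sum_kz^ky^{[k]}$ such that $y^{[0]}=e_1$ and $y^{[n]}$ is $L^2$ at $a$.

\begin{lemma}\label{L:D}
The transformation $\D$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item $\D H$ is limit point at both endpoints, its domain is not indivisible, and
 it determines $H$.
\item If a solution $y$ for $H$ is $L^2$ at $b$, then $(I-zS)y$ is $L^2$ at the
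 right endpoint of $\D H$.
\item Let $\widehat H$ be limit point at both endpoints and satisfy
 {\upshape(I)}, and let its domain not be indivisible. Then $\widehat H=\D H$,
 where $H$ is either regular or again has these properties. If $\widehat H$ has
 $(\Delta_n)$ with $n\ge1$, then $H$ has $(\Delta_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{green}, $\wt v$ is $L^2$ at the right endpoint of $\D H$ and not at
$a$. So $a$ is limit point, and the domain is not indivisible since
$\omega(\wt v)\not\equiv0$. By (W), $\D H$ determines $\wt v$ up to a factor. It
therefore determines $(a,b)=\{\omega(\wt v)<0\}$ and, by Lemma~\ref{L:alg}\,(ii),
also $H$.

(ii) Put $\wt y:=(I-zS)y$. From \eqref{energy} with $f=y$, $g=zy$, and from $G>0$,
\[
 \int_c^b|\wt y|_{\wt H}^2\le(1+|z|^2)\int_c^b|y|_H^2+(y^*Gy)(c)<\infty.
\]
By \eqref{green} and the Cauchy--Schwarz inequality,
$\bar v^TJy=O(\omega(v)^{1/2})$ near $b$. Hence
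$\wt v^TJ\wt y=(1+iz)\bar v^TJy/\omega(v)\to0$. If an interval has been added, then
$\wt y(b)$ is therefore parallel to $\wt v(b)$, and that interval contributes
nothing to the integral.

(iii) Let $\hat v\ne0$ be the solution for $\widehat H$ at $i$ that is $L^2$ at the
right endpoint. It is not $L^2$ at $a$: otherwise the monotone function
$\omega(\hat v)$ would vanish identically by (W), and the domain would be
indivisible. So $\omega(\hat v)$ increases from $-\infty$ to $0$ on the interval
$(a,b):=\{\omega(\hat v)<0\}$.

Let $(H,v)$ be the transform of $(\widehat H,\hat v)$ on this interval. Then
$\omega(v)$ increases from $0$ to $\infty$. Hence $H$ is limit point at $b$, and $v$
is $L^2$ at $a$. If $H$ is limit point at $a$, then $(a,b)$ is not indivisible,
because $\omega(v)>0$. Let $S$ and $G$ belong to $(H,v)$, so that
$\wt H=\widehat H$ on $(a,b)$ and $G>0$. For $f'=JHg$ and $x<c$, \eqref{energy} gives
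\begin{equation}\label{descent}
 \int_x^c\bigl(|f|_H^2+|g|_H^2\bigr)+(f^*Gf)(x)
 =\int_x^c|f-Sg|_{\widehat H}^2+(f^*Gf)(c).
\end{equation}
Take $f=e_2$ and $g=0$. It follows that $H$ satisfies (I) and that
$e_2^*Ge_2=|v_1|^2/\omega(v)$ is bounded near $a$. Thus $v_1\to0$ at $a$. So $v$ is
the left solution even if $H$ is regular, and $H$ is transformable. On the part of
the domain of $\widehat H$ beyond $b$, if there is one, $\hat v$ is a constant
vector in $\ker\widehat H$. Therefore $\widehat H=\D H$.

Finally, let $\hat y$ be a formal solution as in $(\Delta_n)$. Then
$y:=(1+z^2)^{-1}(I+zS)\hat y$ is a formal solution for $H$ with $y^{[0]}=e_1$ and
$\hat y^{[n]}=y^{[n]}-Sy^{[n-1]}$. Use \eqref{descent} with $f=y^{[n]}$ and
$g=y^{[n-1]}$.
\end{proof}

\subsection{Fundamental systems}

Let $\theta(x,z),\varphi(x,z)$ be solutions of \eqref{sys} which are real entire in
$z$ and satisfy $\det(\theta,\varphi)=1$, $\theta(x,0)=e_1$ and $\varphi(x,0)=e_2$.
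Suppressing $x$, we define entire functions of $(w,z)$ by
\[
 K_0:=\frac{\varphi(w)^TJ\varphi(z)}{w-z},\qquad
 K_1:=\frac{\theta(w)^TJ\varphi(z)+1}{w-z},\qquad
 K_2:=\frac{\theta(w)^TJ\theta(z)}{w-z}.
\]
Let $(Bf)(z):=(f(z)-f(0))/z$; a subscript indicates the variable in which $B$ acts.
Limits of entire functions are understood locally uniformly. By the maximum
principle, they are preserved by $B$, and by division by $1+z^2$ when the
quotients are entire.

\begin{definition}
The pair $(\theta,\varphi)$ is a \emph{system of order $N$} if $H$ satisfies (I)
and, as $x\searrow a$,
\begin{gather}
 K_0\to0,\qquad B_w^NK_1\to0,\qquad B_w^NB_z^NK_2\to0,\label{ord1}\\
 \varphi\to e_2,\qquad \theta_1\to1,\qquad m\theta_2\to0.\label{ord2}
\end{gather}
\end{definition}

The solutions in (B1) form a system of order $0$. By \eqref{green}, the three
functions in \eqref{ord1} are equal to
\begin{equation}\label{ints}
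 \int_a^x\varphi(w)^TH\varphi(z),\qquad
 \int_a^x(B^N\theta)(w)^TH\varphi(z),\qquad
 \int_a^x(B^N\theta)(w)^TH(B^N\theta)(z).
\end{equation}
Taking $w=\bar z$, or the coefficient of $w^kz^k$, we see that $\varphi$,
$B^N\theta$ and all their Taylor coefficients at $0$ are $L^2$ at $a$. In
particular, $\varphi(\cdot,i)$ is the left solution. Since $\varphi\to e_2$, we
have for every $z$
\begin{equation}\label{pos}
 \int_a^x|\varphi(\cdot,z)|_H^2>0\quad\Longleftrightarrow\quad m(x)>0.
\end{equation}

\begin{lemma}\label{L:cons}
Let $(\theta,\varphi)$ be a system of order $N$. Then {\upshape(HS)} holds. For
$x>a_+$ the function $\varphi_2$ has only real zeros and $-\varphi_1/\varphi_2$ is a
non-constant element of $\Nev_0$. Moreover, $\varphi_1/m\to-z$ as $x\searrow a_+$.
\end{lemma}

\begin{proof}
The first integral in \eqref{ints}, with $w=0$, gives $\varphi_1=-mz+O(z^2)$. Write
$\varphi_2=1+c_1z+c_2z^2+\cdots$. Then $c_1'=h_{12}$ and $c_2'=c_1h_{12}-mh_{11}$,
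so $(c_1^2/2-c_2)'=mh_{11}$. Since $c_1,c_2\to0$ at $a$, (HS) follows. (This
connection goes back to de~Branges; compare \cite[Theorem~41]{dB}.)

For $x>a_+$ and $z\in\C^+$ we have
$\omega(\varphi)=\Im z\int_a^x|\varphi|_H^2>0$, which gives the second assertion.
Formula \eqref{herglotz} for $-\varphi_1/\varphi_2$, rewritten with $s=1/t$, reads
\[
 -\frac{\varphi_1(x,z)}{m(x)\varphi_2(x,z)}=z\int\frac{\rd\sigma_x(s)}{1-sz}.
\]
Here $\sigma_x$ is a probability measure carried by $0$ and the reciprocals of the
zeros of $\varphi_2$. As $x\searrow a_+$ we have $\varphi_2\to1$, so the support of
$\sigma_x$ shrinks to $\{0\}$.
\end{proof}

\begin{lemma}\label{L:up}
Let $H$ be transformable, with a system $(\theta,\varphi)$ of order $N$. Then
\[
 \wt\theta:=(I-zS)\theta,\qquad \wt\varphi:=\frac{(I-zS)\varphi}{1+z^2}
\]
is a system of order $N+1$ for $\D H$, and
$\wt\theta_2\big/\int_x^{x_0}\wt h_{11}\to-z$ as $x\searrow a$.
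\end{lemma}

\begin{proof}
Take $v=\varphi(\cdot,i)$. Then $(I-zS)\varphi$ vanishes at $z=\pm i$, so
$\wt\varphi$ is entire. The values at $z=0$ are unchanged, and
$\det(\wt\theta,\wt\varphi)=1$ because $\det(I-zS)=1+z^2$.

\medskip\noindent\textit{Step 1: the relations \eqref{ord1}.}
By \eqref{Jform},
\begin{align*}
 (1+w^2)(1+z^2)\wt K_0&=(1+wz)K_0-\varphi(w)^TG\varphi(z),\\
 (1+z^2)\wt K_1&=(1+wz)K_1-\theta(w)^TG\varphi(z)-z,\\
 \wt K_2&=(1+wz)K_2-\theta(w)^TG\theta(z).
\end{align*}
Apply $B_w^{N+1}$ to the second line and $B_w^{N+1}B_z^{N+1}$ to the third. Since
$B_w^{N+1}(wF)=B_w^NF$, all terms without $G$ then tend to $0$. As $G>0$, it remains
to show that $f^*Gf\to0$, locally uniformly in $w$, for $f=\varphi(w)$ and for
$f=(B^{N+1}\theta)(w)$. In these two cases $f^TJ\varphi(z)$ equals
\[
 (w-z)K_0\qquad\text{and}\qquad(1-zB_w)B_w^NK_1,
\]
respectively. Put $z=\pm i$. By \eqref{ints} and the Cauchy--Schwarz inequality,
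$K_0$ and $B_w^NK_1$ are then $o(\omega(v)^{1/2})$, locally uniformly in $w$. The
same follows for $f^TJv$ and $f^TJ\bar v$, and \eqref{Gform} gives $f^*Gf\to0$.

\medskip\noindent\textit{Step 2: the relations \eqref{ord2}.}
By \eqref{pos} we have $a_+=a$. Put $R:=\diag(1/m,1)$. Lemma~\ref{L:cons} gives
$R\varphi\to(-z,1)^T$, and \eqref{ord2} gives $mR\theta\to e_1$. The real matrix
$RSR^{-1}$ has the eigenvector $Rv\to(-i,1)^T$ for the eigenvalue $-i$, and hence
$RSR^{-1}\to J$. Therefore
\[
 R\wt\varphi\to\frac{I-zJ}{1+z^2}\binom{-z}{1}=\binom01,\qquad
 mR\wt\theta\to(I-zJ)\binom10=\binom1{-z}.
\]
The first limit gives $\wt\varphi\to e_2$, and its $z$-derivative at $0$ gives
$\wt m/m\to0$; here $\wt m=\wt K_0(0,0)$ is finite by Step~1. The second gives
$\wt\theta_1\to1$ and $m\wt\theta_2\to-z$, whence $\wt m\wt\theta_2\to0$. Its
$z$-derivative at $0$ gives $m(x)\int_x^{x_0}\wt h_{11}\to1$, which proves the
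last assertion.
\end{proof}

\subsection{The structure of $\HH$}

\begin{theorem}[\textbf{Reduction Theorem}]\label{T:structure}
For $N\ge1$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $H$ is limit point at both endpoints, its domain is not indivisible,
 {\upshape(I)} and $(\Delta)$ hold, and $\Delta(H)=N$.
\item $H=\D^NH_0$ with a regular Hamiltonian $H_0$.
\end{enumerate}
In this case {\upshape(HS)} holds, and $H$ has a system $(\theta,\varphi)$ of order
$N$ such that $\theta-(1+z^2)^Nq_{H_0}\varphi$ is $L^2$ at $b$ for non-real $z$.
Both $\theta(x,\cdot)$ and $\varphi(x,\cdot)$ have exponential type
$\rho_H(x)<\infty$.
\end{theorem}

\begin{proof}
Assume (b). Start with the solutions in (B1) and apply Lemmas~\ref{L:up} and
\ref{L:D}\,(ii) $N$ times. This gives the system, since
$(I-zS)(\theta-q\varphi)=\wt\theta-(1+z^2)q\wt\varphi$. Conditions (I) and (HS)
follow; see Lemma~\ref{L:cons}. Each step preserves $\det H$ and multiplies the
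solutions by invertible rational matrix functions of $z$. On an added interval the
determinant vanishes and the transfer matrix is a polynomial. Hence the type is
given by (B3).

Put $r(z):=\theta_2(x_0,z)/\varphi_2(x_0,z)$, so that $r(0)=0$, and expand at $0$:
\begin{equation}\label{wk}
 \theta-r\varphi=\sum_{k\ge0}z^k\w_k.
\end{equation}
The function $\w_k$ is $L^2$ at $a$ for $k\ge N$. The formal solutions whose second
component vanishes at $x_0$ are exactly the series $c(z)\sum_kz^kX_k$ with a scalar
power series $c$. Hence $\w_N\in X_N+\operatorname{span}\{X_k:k<N\}$, and
$(\Delta)$ holds with $\Delta(H)\le N$.

Conversely, let $H$ be as in (a). The same description of formal solutions shows
that $H$ has $(\Delta_n)$ with $n=\Delta(H)$. Conditions (I) and $(\Delta_0)$
together force the limit circle case at $a$. So repeated use of
Lemma~\ref{L:D}\,(iii) gives $H=\D^{N'}H_0$ with $H_0$ regular and
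$N'\le\Delta(H)$. By the first part, $N'=\Delta(H)$. Finally, Lemma~\ref{L:D}\,(i)
shows that $H$ determines the exponent in (b). Thus (b) also implies
$\Delta(H)=N$.
\end{proof}

\section{Construction of the singular Weyl coefficient}\label{S:measure}

Let $H\in\HH$, put $N:=\Delta(H)$, write $H=\D^NH_0$ and fix $x_0\in(a,b)$. The
functions in \eqref{wk} satisfy
\[
 \w_0=e_1,\quad \w_{k+1}'=JH\w_k,\quad \w_k(x_0)\in\R e_1,\quad
 \w_k\text{ is $L^2$ at $a$ for }k\ge N.
\]
These properties determine them, so they are the functions used in \cite{LW}.
Indeed, a different sequence would be generated by
$(1+c_jz^j+\cdots)\sum_kz^k\w_k$ with $j\ge1$ and $c_j\ne0$. The coefficient of
$z^{N-1+j}$ would then show that $c_j\w_{N-1}+\dots+c_{N-1+j}\w_0$ is $L^2$ at $a$,
contrary to $\Delta(H)=N$.

\begin{theorem}[\textbf{Regularized boundary values}]\label{T:rbv}
Let $z\in\C$.
\begin{enumerate}[\upshape(i)]
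\item For every solution $y$ of \eqref{sys} the limits
 $\rbv_1y:=\lim_{x\searrow a}y_1(x)$ and
 \begin{equation}\label{rbv}
  \rbv_2y:=-\lim_{x\searrow a}\sum_{l=0}^Nz^l\w_l(x)^TJ
  \Bigl(y(x)-(\rbv_1y)\sum_{k=N+1}^{2N-l}z^k\w_k(x)\Bigr)
 \end{equation}
 exist.
\item The map $\rbv:=(\rbv_1,\rbv_2)^T$ is a bijection from the space of solutions
 onto $\C^2$.
\item For $z\ne0$ the following are equivalent: $y_2$ has a finite limit at $a$;
 $y$ is $L^2$ at $a$; $\rbv_1y=0$. In this case $\rbv_2y=\lim_{x\searrow a}y_2(x)$.
\item A change of $x_0$ replaces $\rbv_2$ by $\rbv_2+p(z)\rbv_1$, where $p$ is a
 real polynomial with $p(0)=0$ and $\deg p\le2N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the system from Theorem~\ref{T:structure}. Let $P$ be the Taylor polynomial of
$r$ of degree $2N$, and replace $\theta$ by $\theta-P\varphi$. Then $K_1$ becomes
$K_1-P(w)K_0$, and $K_2$ becomes
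\[
 K_2-P(z)K_1(w,z)-P(w)K_1(z,w)+P(w)P(z)K_0-\frac{P(w)-P(z)}{w-z}.
\]
The last term has total degree less than $2N$, so $B_w^NB_z^N$ annihilates it. Thus
we still have a system of order $N$, and still
$\theta_2/\int_x^{x_0}h_{11}\to-z$. The Taylor coefficients of $\theta$ up to order
$2N$ are now $\w_0,\dots,\w_{2N}$.

If $(w-z)K(w)=\sum_lF_lw^l$, then telescoping gives
$\sum_{l\le N}z^lF_l=-z^{N+1}(B^NK)(0)$. For $K_1$ and $K_2$ this says
\begin{align*}
 1+\sum_{l=0}^Nz^l\w_l^TJ\varphi(z)&=-z^{N+1}(B_w^NK_1)(0,z),\\
 \sum_{l=0}^Nz^l\w_l^TJ\theta(z)&=-z^{N+1}(B_w^NK_2)(0,z).
\end{align*}
The first line, with \eqref{ord1} and \eqref{ord2}, gives $\rbv\varphi=e_2$. From
the second line subtract its Taylor polynomial of degree $2N$, which is
$\sum_{l\le N}\sum_{k\le2N-l}z^{l+k}\w_l^TJ\w_k$. The terms with $k\le N$ cancel by
antisymmetry. So the left-hand side becomes the sum in \eqref{rbv} for $y=\theta$,
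and the right-hand side becomes $-z^{2N+1}(B_w^NB_z^NK_2)(0,z)$, which tends to
$0$. Hence $\rbv\theta=e_1$, and (i) and (ii) follow by linearity.

For (iii), recall that $\varphi$ is $L^2$ at $a$ and tends to $e_2$. On the other
hand, $\theta$ is not $L^2$ at $a$ by (W), and $\theta_2$ is unbounded for $z\ne0$.
For (iv), note that $x_0$ enters $(\theta,\varphi)$ only through $P$.
\end{proof}

From now on $\theta$ and $\varphi$ are the solutions with $\rbv\theta=e_1$ and
$\rbv\varphi=e_2$. For $c>x_0$, their restrictions to $(a,c)$ depend only on
$H|_{(a,c)}$.

\begin{theorem}[\textbf{Singular Weyl coefficients}]\label{T:weyl}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item The functions $\theta(x,\cdot)$ and $\varphi(x,\cdot)$ are real entire of
 exponential type $\rho_H(x)$, and $\det(\theta,\varphi)=1$. As $x\searrow a$ we have
 $\theta_1\to1$, $\varphi_2\to1$ and $\theta_2/\int_x^{x_0}h_{11}\to-z$. As
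 $x\searrow a_+$ we have $\varphi_1/m\to-z$.
\item For $\tau\in\R\cup\{\infty\}$ the limit
 \begin{equation}\label{qH}
  q_H(z):=\lim_{x\nearrow b}
  \frac{\theta_1(x,z)\tau+\theta_2(x,z)}{\varphi_1(x,z)\tau+\varphi_2(x,z)}
 \end{equation}
 exists locally uniformly on $\C\setminus\R$ and is independent of $\tau$. It is the
 only number for which $\theta-q_H(z)\varphi$ is $L^2$ at $b$.
\item If $H$ is not exceptional, then $q_H\in\Nev_N^{(\infty)}$. Otherwise
 $q_H\in\Nev_0\cup\Nev_1^{(\infty)}$.
\item A change of $x_0$ adds to $q_H$ a real polynomial $p$ with $p(0)=0$ and
 $\deg p\le2N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii), (iv) With $P$ as in the previous proof, define $q_H$ by
\begin{equation}\label{main}
 q_H=(1+z^2)^Nq_{H_0}-P.
\end{equation}
By Theorem~\ref{T:structure}, $\theta-q_H\varphi$ is $L^2$ at $b$. For $z\in\C^+$ and
$x>a_+$, the \emph{Weyl disc}
\[
 \Omega_x(z):=\{\zeta\in\C:\omega(\theta(x,z)-\zeta\varphi(x,z))\le0\}
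\]
has diameter $1/\omega(\varphi(x,z))$, and the quotients in \eqref{qH} form its
boundary. It contains $q_H(z)$ by \eqref{green} and (W). By (W) and \eqref{pos},
$\varphi$ is not $L^2$ at $b$. So the diameter decreases to $0$, locally uniformly
by Dini's theorem. This proves (ii), and (iv) is clear from \eqref{main}.

(iii) Put $\mu_0:=\mu_{H_0}$ and $\mu:=(1+t^2)^N\mu_0$. Since $H_0$ is transformable,
$q_{H_0}$ has $\beta=0$ by (B2). As a function of $z$,
\[
 (1+z^2)^N\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)-\frac{(1+t^2)^N}{t-z}
\]
is a polynomial of degree at most $2N$, as is $\alpha(1+z^2)^N-P$. Difference
quotients of such polynomials contain only monomials $z^k\bar w^l$ with
$\min\{k,l\}<N$. Under the $N$ conditions $\sum_jc_jz_j^k=0$, $0\le k<N$, we
therefore have
\[
 \sum_{j,l}c_j\bar c_l\frac{q_H(z_j)-\overline{q_H(z_l)}}{z_j-\bar z_l}
 =\int\Bigl|\sum_j\frac{c_j}{t-z_j}\Bigr|^2\rd\mu(t)\ge0.
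\]
Thus $q_H\in\Nev_\kappa$ with $\kappa\le N$.

If $H$ is not exceptional, then $\mu_0(\R)=\infty$ by Lemma~\ref{L:alg}\,(iv) and
(B2). By Fatou's lemma, $\Im z\,\Im q_{H_0}(z)\to\infty$ non-tangentially. Since
$q_H=(1+z^2)^N(q_{H_0}+c)+O(|z|^{2N-1})$ with a real $c$, it follows that
$|q_H(z)/z^{2N-1}|\to\infty$. But $q_H(iy)=O(y^{2\kappa+1})$ by (F), so $\kappa=N$.

If $H$ is exceptional, then $N=1$ and $\mu_0$ is finite. By Lemma~\ref{L:PL} and
$q_H(iy)=o(y^3)$, we have $q_H=g+c_1z+c_2z^2$ with real $c_1,c_2$ and $g$ as in
\eqref{herglotz} with $\beta=0$. This function is in $\Nev_0$ if $c_2=0\le c_1$, and
in $\Nev_1^{(\infty)}$ otherwise.

(i) It only remains to check that subtracting $P\varphi$ has not lowered the type of
$\theta$. We may assume that $\rho_H(x)>0$. Then $H_0$ is not a single indivisible
interval, so $\mu_0\ne0$ and $q_H\not\equiv0$. By (F), $|q_H(iy)|$ is bounded below by
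a power of $y$ for large $y$. The estimate \eqref{disc} below, which involves only
$\varphi$, shows that $\theta_2/\varphi_2-q_H$ decays exponentially along the
positive imaginary axis. It also shows, since $-\varphi_1/\varphi_2=O(y)$ there, that
$|\varphi_2(x,iy)|\ge e^{(\rho_H(x)-\varepsilon)y}$ for large $y$. Hence $\theta_2$
has type at least $\rho_H(x)$.

The estimate in question is the following: for $x>a_+$ and $\varepsilon>0$,
\begin{equation}\label{disc}
 \omega(\varphi(x,iy))\ge e^{(2\rho_H(x)-\varepsilon)y}\qquad\text{for large }y.
\end{equation}
To prove it, note that $|f|_H^2\ge2\omega(H^{1/2}f)=2\sqrt{\det H}\,\omega(f)$. By
\eqref{green}, $\omega(\varphi(\cdot,iy))e^{-2y\rho_H}$ is therefore non-decreasing.
Choose $x'\in(a_+,x)$ with $2\rho_H(x')<\varepsilon$. Lemma~\ref{L:cons} and Hadamard's
factorization give $|\varphi_2(x',iy)|\ge1$. So at $x'$ we have
$\omega(\varphi)=|\varphi_2|^2\Im(-\varphi_1/\varphi_2)\ge c/y$ for $y\ge1$, with some
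$c>0$, and \eqref{disc} follows.
\end{proof}

Let $[q]_H$ be the set of all $q_H+p$, where $p$ is a real polynomial with $p(0)=0$.
It does not depend on $x_0$. Its elements are the \emph{singular Weyl coefficients}
of $H$.

\begin{theorem}[\textbf{The spectral measure}]\label{T:measure}
Formula \eqref{stieltjes} gives the same measure $\mu_H\in\MM$ for every $q\in[q]_H$.
If $H$ is not exceptional, then $\Delta(\mu_H)=\Delta(H)$. Otherwise
$\Delta(\mu_H)=0$ and $\Delta(H)=1$.
\end{theorem}

\begin{proof}
By \eqref{main}, each such $q$ has the measure $(1+t^2)^N\mu_{H_0}$. We saw above
that $\mu_{H_0}$ is finite exactly when $H$ is exceptional.
\end{proof}

\begin{remark}\label{R:exc}
Exceptional Hamiltonians are not singled out in \cite[Theorems~4.5 and 4.8]{LW}, but
the distinction is needed. Let $H=\diag(1,0)$ on $(-\infty,0)$ and $H=I$ on
$(0,\infty)$, and take $x_0=0$. Then $H\in\HH$ and $\Delta(H)=1$, whereas $q_H=i$ on
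$\C^+$ and $\mu_H=\rd t/\pi$.
\end{remark}

\section{The Fourier transform}\label{S:fourier}

\begin{theorem}[\textbf{The Fourier transform}]\label{T:fourier}
Let $H\in\HH$.
\begin{enumerate}[\upshape(i)]
\item The map $(\Theta f)(t):=\int_a^b\varphi(x,t)^TH(x)f(x)\,\rd x$, defined for
 $f\in L^2(H)$ vanishing near $b$, extends to a unitary operator from $L^2(H)$ onto
 $L^2(\mu_H)$.
\item $\Theta T(H)\Theta^{-1}$ is multiplication by the independent variable.
\item For compactly supported $g\in L^2(\mu_H)$, the element $\Theta^{-1}g$ is
 represented by $u(x):=\int g(t)\varphi(x,t)\,\rd\mu_H(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $U$ denotes a compact subinterval of $(a,b)$ whose endpoints are not
interior to indivisible intervals. Multiplication by $1_U$ preserves $L^2(H)$. These
intervals exhaust $(a,b)$ up to indivisible intervals adjacent to $a$ or $b$, on
which all elements of $L^2(H)$ vanish. Hence the compactly supported $f$ are dense.

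(i), (ii) For such $f$ put $\hat f(z):=\int\varphi(\cdot,z)^THf$, and let
$\psi:=\theta-q_H\varphi$. Since $\varphi\psi^T-\psi\varphi^T=J$, differentiation shows
that
\[
 \bigl((T(H)-z)^{-1}f\bigr)(x)=-\psi(x,z)\int_a^x\varphi^THf
 -\varphi(x,z)\int_x^b\psi^THf,\qquad z\notin\R.
\]
The part of this integral kernel that does not contain $q_H$ is entire in $z$, and
real and symmetric for real $z$. Therefore
\[
 \bigl((T(H)-z)^{-1}f,f\bigr)=q_H(z)\hat f(z)\overline{\hat f(\bar z)}
 +\text{a real entire function}.
\]
Let $E$ be the spectral resolution of $T(H)$. Comparing the measures of both sides
gives $(E(\cdot)f,f)=|\hat f|^2\mu_H$. So $f\mapsto\hat f$ extends to an isometry
$\Theta$. The integral formula persists for $f$ vanishing only near $b$, because
$\varphi$ is $L^2$ at $a$.

By polarization, $(E(A)f_1,f_2)=\int_A\Theta f_1\overline{\Theta f_2}\,\rd\mu_H$ for
Borel sets $A$. Expanding the square, we obtain $\|\Theta E(A)f-1_A\Theta f\|^2=0$.
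If $g$ is orthogonal to the range of $\Theta$, it follows that $\bar g\hat f=0$ a.e.\
for each compactly supported $f$. Given $t_0\in\R$, take $f=1_U\varphi(\cdot,t_0)$.
By \eqref{pos}, $\hat f(t_0)>0$ for large $U$, so $g=0$ a.e.\ near $t_0$. Hence
$\Theta$ is onto, and (i) and (ii) follow.

(iii) By Fubini's theorem, $(\Theta^{-1}g,f)=\int f^*Hu$ for compactly supported $f$.
Taking $f=1_U(u-\Theta^{-1}g)$ proves the claim on each $U$. On an indivisible
interval adjacent to $a$ we have $H\varphi=0$. On one adjacent to $b$ we have
$\xi^T\psi=0$, and $F:=\xi^T\varphi$ is independent of $x$. Then $F^2q_H$ is entire,
so $F^2\mu_H=0$. In both cases $Hu=0$ there, as required.
\end{proof}

\section{Inverse theorems}\label{S:inverse}

We first dispose of the condition on two indivisible intervals in
Definition~\ref{D:H}.

\begin{lemma}\label{L:nondeg}
Let $H$ be as in Theorem~\ref{T:structure}, with a system $(\theta,\varphi)$ of order
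$N$. If $\theta-q\varphi$ is $L^2$ at $b$ for a function $q$ with non-zero measure,
then $H\in\HH$.
\end{lemma}

\begin{proof}
Suppose that $(a,c)$ and $(c,b)$ are indivisible. The first interval has type $0$, so
$\varphi(c,\cdot)=e_2$. The vector $\xi$ of the second has $\xi_2\ne0$. Then
$q=\xi^T\theta(c,\cdot)/\xi_2$ is entire, a contradiction.
\end{proof}

\begin{theorem}[\textbf{Existence Theorem}]\label{T:exist}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item Let $q$ have a measure $\mu\in\MM\setminus\{0\}$ and satisfy
 $|q(z)|\le C(1+|z|)^k/|\Im z|$ for some $C,k$. Then $q\in[q]_H$ for some $H\in\HH$.
 This applies to every $q\in\Nev_\kappa^{(\infty)}$ that is not a real polynomial.
\item Every $\mu\in\MM\setminus\{0\}$ equals $\mu_H$ for some $H\in\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\mu$, put $N:=\max\{1,\Delta(\mu)\}$. Define $q_0$ by \eqref{herglotz} with the
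measure $\mu_0:=(1+t^2)^{-N}\mu$, with $\beta=0$ and with any $\alpha$. By (B1),
$q_0=q_{H_0}$ for a regular $H_0$, which is transformable by (B2). If $N\ge2$, then
$\mu_0$ is infinite, so neither $H_0$ nor any of its transforms starts indivisibly.
Hence $H:=\D^NH_0$ is defined. By Theorem~\ref{T:structure}, Lemma~\ref{L:nondeg} and
\eqref{main}, we have $H\in\HH$ and $(1+z^2)^Nq_0\in[q]_H$. This proves (ii).

In (i), $q-(1+z^2)^Nq_0$ is a real polynomial by Lemma~\ref{L:PL}, and we choose
$\alpha$ so that it vanishes at $0$. The last assertion of (i) follows from (F).
\end{proof}

\begin{remark}\label{R:poly}
Polynomials such as $q(z)=-z$ must also be excluded in \cite[Theorem~6.1\,(i)]{LW}.
Their measure is zero, whereas $L^2(\mu_H)\cong L^2(H)\ne\{0\}$ for $H\in\HH$.
\end{remark}

\begin{theorem}[\textbf{Global Uniqueness Theorem}]\label{T:global}
Let $H_1,H_2\in\HH$ and put
$C_\alpha:=\bigl(\begin{smallmatrix}1&0\\\alpha&1\end{smallmatrix}\bigr)$. Then
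$\mu_{H_1}=\mu_{H_2}$ if and only if $H_1\sim C_\alpha^TH_2C_\alpha$ for some
$\alpha\in\R$. In this case $q_{H_1}-q_{H_2}$ is a real polynomial with constant term
$\alpha$. In particular, $[q]_{H_1}=[q]_{H_2}$ if and only if $H_1\sim H_2$.
\end{theorem}

\begin{proof}
Passing from $H$ to $C_\alpha^THC_\alpha$ replaces each solution $y$ by
$C_\alpha^{-1}y$, and $S$ by $C_\alpha^{-1}SC_\alpha$. So this operation commutes with
$\D$. For regular $H$ it adds $\alpha$ to the Weyl coefficient. By \eqref{main},
$H_1\sim C_\alpha^TH_2C_\alpha$ therefore implies the assertions about the measures and
about $q_{H_1}-q_{H_2}$.

Conversely, let $\mu_{H_1}=\mu_{H_2}$. By Theorem~\ref{T:measure} the two Hamiltonians
have the same index $N$. Write $H_j=\D^NH_{j,0}$. The Weyl coefficients of $H_{1,0}$
and $H_{2,0}$ have the same measure and $\beta=0$, so they differ by a real constant
$\alpha$. By (B1), $H_{1,0}\sim C_\alpha^TH_{2,0}C_\alpha$. Now apply $\D^N$.
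\end{proof}

\begin{theorem}[\textbf{Local Uniqueness Theorem}]\label{T:local}
Let $H_j\in\HH$ be defined on $(a_j,b_j)$, $j=1,2$. Let $\tau>0$ and put
$s_j:=\sup\{x:\rho_{H_j}(x)<\tau\}$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $H_1|_{(a_1,s_1)}\sim H_2|_{(a_2,s_2)}$.
\item There are $q_j\in[q]_{H_j}$ and a ray from $0$ in $\C^+$ along which
 $q_1-q_2=O(e^{(-2\tau+\varepsilon)\Im z})$ for every $\varepsilon>0$.
\item There are $q_j\in[q]_{H_j}$ and $k\ge0$ such that
 $q_1-q_2=O((\Im z)^ke^{-2\tau\Im z})$ as $z\to\infty$ in every angle
 $\delta\le\arg z\le\pi-\delta$, $\delta>0$.
\end{enumerate}
In {\upshape(iii)} one can take $k=2\max\{\Delta(H_1),\Delta(H_2)\}+2$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume that $H_1=H_2$ on $(a,s)$, where $s=s_1=s_2$, and
use a common base point $x_0<s$. If $s$ is the right endpoint of one Hamiltonian, then
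it is that of both, and $q_{H_1}=q_{H_2}$. Otherwise $\rho_{H_1}(s)=\tau$ and both
$q_{H_j}(iy)$ lie in the same disc $\Omega_s(iy)$. Now use \eqref{disc}.

(ii)$\Rightarrow$(iii). Take $k$ as stated. By \eqref{main}, $q_1-q_2$ is a polynomial
plus a function that is $O(|z|^k)$ on $\Im z\ge1$. By (ii), the polynomial has degree
at most $k$. For $0<\tau'<\tau$ consider $z^{-k}e^{-2i\tau'z}(q_1-q_2)$ on $\Im z\ge1$.
This function is of exponential type and bounded on the ray. On the line $\Im z=1$ it
is bounded by a constant $C$ independent of $\tau'$. By the Phragm\'en--Lindel\"of
principle it is bounded on both sides of the ray, and hence bounded by $C$. Let
$\tau'\nearrow\tau$.

(iii)$\Rightarrow$(i). By Theorem~\ref{T:exist}, $q_3:=\frac12(q_1+q_2)$ is a singular
Weyl coefficient of some $H_3\in\HH$, and $\mu_{H_j}\le2\mu_{H_3}$. Let $a$, $a_+$,
$s_3$, $\theta$ and $\varphi$ refer to $H_3$. Fix $j\in\{1,2\}$, a point
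$x\in(a_+,s_3)$ and a base point $x_0<x$. After adding the same polynomial to
$q_1,q_2,q_3$, we have $q_3=q_{H_3}$. Put $\psi_l:=\theta-q_l\varphi$ for $l=j,3$.

\medskip\noindent\textit{Step 1: $q_j(z)\in\Omega_x(z)$ for all $z\in\C^+$.}
In this step all solutions are evaluated at $x$. For a unit vector $\xi\in\R^2$ put
\[
 F:=\xi^T\varphi,\qquad
 f_l:=-(\xi^T\varphi)(\xi^T\psi_l)=F^2q_l-F\,\xi^T\theta.
\]
Since $\det(\psi_3,\varphi)=1$, we have
\[
 \Im f_3=|\xi^T\psi_3|^2\omega(\varphi)-|\xi^T\varphi|^2\omega(\psi_3).
\]
(Rotate so that $\xi=e_1$, and multiply $f_3$ by the conjugate of the determinant.)
Hence $f_3\in\Nev_0$. The measure of $f_j$ is $F^2\mu_{H_j}$, which is at most twice
that of $f_3$. It is therefore the measure of some $g\in\Nev_0$.

The function $F$ has exponential type at most $\rho_{H_3}(x)<\tau$. By (iii),
$f_j-f_3=F^2(q_j-q_3)$ tends to $0$ along all lines through $0$ that are close enough
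to the imaginary axis. Lemma~\ref{L:PL} shows that $f_j-g$ is a real polynomial of
degree at most $1$. Since $\lim f_j(iy)/(iy)=\lim f_3(iy)/(iy)\ge0$, we conclude that
$f_j\in\Nev_0$ for every $\xi$.

Suppose that $\omega(\psi_j)>0$ at some $z\in\C^+$. The real-linear maps
$\xi\mapsto\xi^T\varphi$ and $\xi\mapsto\xi^T\psi_j$ from $\R^2$ to $\C$ have the
determinants $\omega(\varphi)$ and $\omega(\psi_j)$, both positive. So $f_j(z)$ winds
twice around $0$ as $\xi$ runs through the unit circle. This contradicts
$\Im f_j(z)\ge0$.

\medskip\noindent\textit{Step 2: $H_3|_{(a,x)}$ is an initial section of $H_j$.}
By Step~1, $\psi_j(x,z)$ is proportional to $(1,-n(z))^T$ with
$n\in\Nev_0\cup\{\infty\}$, where $n=\infty$ stands for the direction $e_2$. Let $H_4$
be $H_3|_{(a,x)}$ followed by the regular Hamiltonian with Weyl coefficient $n$.
Continue $\theta$ and $\varphi$ from $(a,x)$ as solutions for $H_4$. Then
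$\theta-q_j\varphi$ is $L^2$ at the right endpoint. So $H_4\in\HH$ by
Lemma~\ref{L:nondeg}, and $q_{H_4}=q_j$. Theorem~\ref{T:global} gives $H_4\sim H_j$.

\medskip\noindent\textit{Step 3: the limit $x\nearrow s_3$.}
Reparameterize so that $H_j$ and $H_3$ have trace $1$ and hence are defined on $\R$.
Step~2 says that $H_3=H_j(\cdot+c)$ on $(-\infty,x)$ for some $c\in\R$. This $c$ is
unique: otherwise $(H_j)_{22}$ would be periodic on a left half-line on which it is
integrable and not a.e.\ zero. So $c$ does not depend on $x$, and $H_3=H_j(\cdot+c)$ on
$(-\infty,s_3)$. Either $s_3=\infty$ or $\rho_{H_3}(s_3)=\tau$, and in both cases
$s_j=s_3+c$. This holds for $j=1$ and $j=2$, which proves (i).
\end{proof}

\end{document}
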